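\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\rad}{\operatorname{rad}}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}}

\numberwithin{equation}{section}

\title[Convolution algebras of cancellative semigroups]{Semisimplicity of convolution algebras of cancellative semigroups with applications to Beurling algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Banach algebra $\ell^1(S)$ is semisimple for every cancellative semigroup $S$. This answers a question recorded by Dales and his coauthors, which was open even for subsemigroups of groups. The proof estimates spectral radii in an isotropy group of a groupoid of germs. The theorem extends to separative semigroups and to weights $\omega\geq 1$. We also show that the Beurling algebra $L^1(G,\omega)$ is semisimple for every locally compact group $G$ and every weight $\omega\geq 1$.
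\end{abstract}

\maketitle

\section{Introduction}
Hewitt and Zuckerman~\cite{HZ} determined when the convolution algebra $\ell^1(S)$ of a commutative semigroup $S$ is semisimple, that is, has zero Jacobson radical. This happens exactly when $S$ is a semilattice of cancellative semigroups. In the noncommutative setting, $\ell^1(G)$ is semisimple for every group $G$, and Wordingham~\cite{Wordingham} extended this to inverse semigroups. Both of these results rest on a faithful $*$-representation. For the general theory of $\ell^1(S)$ see~\cite{BD,Dales,DLS}.

It has been an open question whether $\ell^1(S)$ is semisimple for every cancellative semigroup $S$, or even for every subsemigroup of a group; see~\cite{DLS,DSZZ}. Standard arguments deal with commutative semigroups, free semigroups, and subsemigroups of groups whose points are separated by finite dimensional unitary representations. In general there is no involution and there are too few finite dimensional representations. Moreover, by Malcev's example~\cite{Malcev}, $S$ need not embed in any group.

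In this paper we answer the question affirmatively, with no restriction on $S$. We show that if $S$ is a cancellative monoid and $1\leq p\leq 2$, then every Banach algebra lying between $\C S$ and its norm closure in $B(\ell^p(S))$ is semisimple (Theorem~\ref{t:main}). This includes $\ell^1(S)$, the weighted algebras $\ell^1(S,\omega)$ with $\omega\geq 1$, and the non-self-adjoint operator algebra generated by the left regular representation. As an application, the sufficiency half of the Hewitt--Zuckerman theorem holds without commutativity (Theorem~\ref{t:separative}).

The method comes from Steinberg's work on \'etale groupoid algebras~\cite{Steinberg}. There one cuts an element down to a small open set in order to discard arrows that move points~\cite[Proposition~3.3]{Steinberg}, and one deduces semiprimitivity from the isotropy groups because a non-zero coefficient survives in the algebra of an isotropy group~\cite[Lemma~4.3 and Theorem~4.4]{Steinberg}. We apply both steps to the groupoid of germs of isomorphisms between right ideals of $S$. Since $\C S$ contains only a small part of the groupoid algebra, we cannot obtain simple modules by induction. Instead we transfer a numerical invariant. The isotropy group has a Fuglede--Kadison determinant, and this yields a lower bound for certain spectral radii in $\ell^1(S)$. The bound changes to first order with a chosen coefficient, whereas adding an element of the radical does not change a spectral radius at all.

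One of our lemmas also bears on the question of whether the Beurling algebra $L^1(G,\omega)$ of a locally compact group is always semisimple. This is known for abelian groups, for symmetric weights, and for maximally almost periodic groups when $\omega\geq 1$; see~\cite[Chapter~7]{DL}. We prove it for every $G$ when $\omega\geq 1$, and for every $\omega$ when $G$ is amenable (Theorem~\ref{t:beurling}). We do not settle the case of arbitrary weights on non-amenable groups.

Section~\ref{s:prelim} introduces the isotropy groups and the Banach algebras that we use. Section~\ref{s:radii} contains the estimates for spectral radii, and Section~\ref{s:main} the main theorem. The applications are in Section~\ref{s:apps}.

\subsubsection*{Historical note}
Several ingredients besides those of~\cite{Steinberg} are borrowed. The congruence $\sim$ of Section~\ref{s:prelim} is the reversive congruence from Okni\'nski's study of the algebras of cancellative semigroups~\cite{Okninski}, and Lemmas~\ref{l:congruence} and~\ref{l:cutdown} belong to that theory. The use of ultrafilters as the unit space of a groupoid of germs goes back to Exel~\cite{Exel}. The determinant is that of Fuglede and Kadison~\cite{FK}. Studying the radical by combining Vesentini's theorem~\cite{Vesentini} with Liouville's theorem is a technique of Aupetit; see~\cite{Aupetit}. The main new step is Proposition~\ref{p:growth}.

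\section{Semigroups, groupoids and their Banach algebras}\label{s:prelim}
We collect here what is needed about semigroups and their algebras. Our references are~\cite{Okninski} for cancellative semigroups, \cite{Exel,Steinberg} for groupoids of germs, and~\cite{Aupetit,Dales} for Banach algebras. All algebras are complex.

\subsection{Cancellative semigroups}
A semigroup $S$ is \emph{cancellative} if each of the equations $ax=bx$ and $xa=xb$ implies $a=b$. In such a semigroup, an equation $ea=a$ or $ae=a$ forces $e^2=e$, and then $e$ is an identity element. It follows that if $S$ has no identity, then the monoid $S^1$ obtained by adjoining one is again cancellative.

Let $S$ be a cancellative monoid. For $a,b\in S$ write
\[a\sim b\quad\text{if}\quad axS\cap bxS\neq\emptyset\ \text{ for all } x\in S.\]
In particular, $a\sim b$ implies $aS\cap bS\neq\emptyset$. The relation $\sim$ is universal on a group, and is equality on a free monoid of rank at least two.

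\begin{Lemma}\label{l:congruence}
The relation $\sim$ is a congruence on $S$.
\end{Lemma}
\begin{proof}
Reflexivity, symmetry and compatibility with multiplication on either side are immediate from the definition. Suppose that $a\sim b\sim c$ and let $x\in S$. Choose $u,v$ with $axu=bxv$, and then $u',v'$ with $b(xv)u'=c(xv)v'$. Then $axuu'=cxvv'$, and so $a\sim c$.
\end{proof}

The next lemma plays the role of cutting down to a small open set.

\begin{Lemma}\label{l:cutdown}
Let $F\subseteq S$ be finite and let $s\in S$. Then there is $t\in S$ such that each $a\in F$ satisfies either $at\sim st$ or $atS\cap stS=\emptyset$.
\end{Lemma}
\begin{proof}
Put $D(t)=\{a\in F\mid atS\cap stS=\emptyset\}$. Then $D(t)\subseteq D(tx)$ for all $x\in S$. Choose $t$ with $|D(t)|$ as large as possible, so that $D(tx)=D(t)$ for all $x$. If $a\in F\setminus D(t)$, then $atxS\cap stxS\neq\emptyset$ for all $x$, which says that $at\sim st$.
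\end{proof}

\subsection{Isotropy groups}
We continue to assume that $S$ is a cancellative monoid. A \emph{right ideal} is a possibly empty subset $I$ with $IS\subseteq I$. Let $\Sigma$ be the set of all bijections $\p\colon I\to I'$ between right ideals that satisfy $\p(xy)=\p(x)y$ for $x\in I$ and $y\in S$. If $J$ is a right ideal, then so are its image $\p(J)=\p(I\cap J)$ and its preimage $\p\inv(J)$. Thus $\Sigma$ is an inverse monoid of partial bijections of $S$, and its idempotents are the identity maps of the right ideals. By left cancellation, $\Sigma$ contains the map $L_a\colon S\to aS$, $x\mapsto ax$, for each $a\in S$. Notice that
\begin{equation}\label{eq:fraction}
L_a\inv L_b(x)=y\iff bx=ay.
\end{equation}

By an \emph{ultrafilter} we mean a maximal family of non-empty right ideals that is closed under finite intersections and under passage to larger right ideals. Each non-empty right ideal lies in an ultrafilter, by Zorn's lemma. By maximality, a right ideal that meets every member of an ultrafilter $\xi$ belongs to $\xi$.

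The inverse monoid $\Sigma$ acts on the space of ultrafilters and so has a groupoid of germs. We only need its isotropy groups, which can be described directly. Say that $\p\in\Sigma$ \emph{fixes} $\xi$ if $\p(J)\in \xi$ and $\p\inv(J)\in\xi$ for all $J\in\xi$. These elements form an inverse submonoid of $\Sigma$, and their domains belong to $\xi$. Two of them have the same \emph{germ} if they are defined and equal on some member of $\xi$. This is a congruence: if $\p=\p'$ on $J\in\xi$ and $\psi=\psi'$ on $K\in\xi$, then $\p\psi=\p'\psi'$ on $K\cap\psi\inv(J)\in\xi$. The germs form a group $G_\xi$, the \emph{isotropy group} at $\xi$.

\begin{Prop}\label{p:isotropy}
Let $a,b\in S$. Then $a\sim b$ if and only if $L_a\inv L_b$ fixes every ultrafilter.
\end{Prop}
\begin{proof}
Put $\p=L_a\inv L_b$. Suppose that $a\sim b$, and let $J,K$ belong to an ultrafilter $\xi$. Choose $x\in J\cap K$ and $u,v\in S$ with $axu=bxv$. Then $\p(xv)=xu$ by \eqref{eq:fraction}, and both $xu$ and $xv$ lie in $J\cap K$. Hence $\p(J)$ and $\p\inv(J)$ meet $K$. As $K\in\xi$ was arbitrary, they belong to $\xi$.

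Conversely, let $x\in S$ and suppose that $\p$ fixes an ultrafilter containing $xS$. Then $xS\cap\p\inv(xS)\neq\emptyset$, and so $axS\cap bxS\neq\emptyset$ by \eqref{eq:fraction}.
\end{proof}

Fix an ultrafilter $\xi$. For $a\sim b$, let $g(a,b)\in G_\xi$ be the germ of $L_a\inv L_b$. Although $S$ may not embed in a group, each $\sim$-class injects into $G_\xi$.

\begin{Lemma}\label{l:germs}
Let $a\sim b\sim c$ and let $x\in S$.
\begin{enumerate}
\item $g(a,b)g(b,c)=g(a,c)$.
\item $g(xa,xb)=g(a,b)$.
\item $g(a,b)=1$ if and only if $a=b$.
\item The map $y\mapsto g(a,y)$ is injective on the $\sim$-class of $a$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $L_a\inv L_bL_b\inv L_c$ is a restriction of $L_a\inv L_c$ and its domain is in $\xi$. This proves (1). Left cancellation and \eqref{eq:fraction} give $L_{xa}\inv L_{xb}=L_a\inv L_b$, whence (2). If $g(a,b)=1$, then $L_a\inv L_b$ fixes some $y\in S$. So $by=ay$, and $a=b$ by right cancellation. The other implication in (3) is trivial. Finally, $g(a,b)=g(a,c)$ implies $g(b,c)=1$ by (1), and so (4) follows from (3).
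\end{proof}

\subsection{Convolution algebras}
We write $\rad A$ for the Jacobson radical of an algebra $A$. A surjective homomorphism $A\to B$ maps $\rad A$ into $\rad B$, and $\rad I=I\cap\rad A$ for every ideal $I$ of $A$. The spectral radius of an element $a$ of a Banach algebra is denoted by $r(a)=\lim\|a^n\|^{1/n}$.

A \emph{weight} on a semigroup $S$ is a function $\omega\colon S\to(0,\infty)$ such that $\omega(xy)\leq\omega(x)\omega(y)$. The functions $f\colon S\to\C$ with $\sum_x|f(x)|\omega(x)<\infty$ form a Banach algebra $\ell^1(S,\omega)$ under the product
\[(fh)(x)=\sum_{ab=x}f(a)h(b).\]
The weight $\omega=1$ gives $\ell^1(S)$. We identify elements of $S$ with their point masses, so that the semigroup algebra $\C S$ consists of the finitely supported functions. The notation $\|\cdot\|_p$ always refers to the unweighted $\ell^p$-norm.

Let $S$ be a cancellative monoid and $1\leq p\leq 2$. Write $\delta_x$, with $x\in S$, for the standard basis vectors of $\ell^p(S)$. For $a\in S$, the formulas
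\[\lambda(a)\delta_x=\delta_{ax},\qquad R_a\delta_x=\delta_{xa}\]
define isometries of $\ell^p(S)$, and $\lambda$ extends linearly to a representation of $\C S$. Let $\mathscr A_p(S)$ be the operator norm closure of $\lambda(\C S)$. Since $\lambda(f)\delta_1=f$, we have
\begin{equation}\label{eq:norms}
\|f\|_2\leq\|f\|_p\leq\|\lambda(f)\|\leq\|f\|_1\qquad(f\in\C S).
\end{equation}
In particular, $\mathscr A_1(S)$ is isometrically isomorphic to $\ell^1(S)$. Each $T\in\mathscr A_p(S)$ commutes with all the $R_x$, and so $T\delta_x=R_xT\delta_1$. Therefore
\begin{equation}\label{eq:separating}
T\delta_1=0\implies T=0\qquad (T\in\mathscr A_p(S)).
\end{equation}

\section{Spectral radii}\label{s:radii}
The main theorem compares two estimates for the same spectral radius. The upper estimate comes from the radical and the lower one from an isotropy group.

\subsection{Perturbation by the radical}
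Vesentini's theorem~\cite{Vesentini} states that $z\mapsto r(h(z))$ is subharmonic whenever $h$ is a holomorphic function with values in a Banach algebra; see also~\cite[Chapter~3]{Aupetit}. The homomorphism in the next lemma need not be surjective, so it need not map the radical into the radical.

\begin{Lemma}\label{l:liouville}
Let $\pi\colon A\to B$ be a homomorphism of Banach algebras. If $a\in A$ and $b\in\rad A$, then $r(\pi(a)+\pi(b))=r(\pi(a))$.
\end{Lemma}
\begin{proof}
After adjoining identities we may assume that $A$, $B$ and $\pi$ are unital. An element of $A$ is invertible if and only if it is invertible modulo $\rad A$. Hence $a+zb$ and $a$ have the same spectrum for all $z\in\C$. A unital homomorphism cannot enlarge spectra, and so
\[r(\pi(a)+z\pi(b))\leq r(a+zb)=r(a).\]
The left hand side is a subharmonic function of $z\in\C$ that is bounded above. By Liouville's theorem for subharmonic functions it is constant. Now compare $z=0$ with $z=1$.
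\end{proof}

\subsection{Products in a group algebra}
The following lemma is a consequence of the determinant theory of~\cite{FK}. We include the short argument.

\begin{Lemma}\label{l:determinant}
Let $G$ be a group, let $0\leq\eta\leq 1/2$, and let $k_1,\ldots,k_n\in\C G$ satisfy $\|k_j\|_1\leq\eta$. Then
\[\|(1+k_1)\cdots(1+k_n)\|_2\geq\exp\Big(\sum_{j=1}^n\Re k_j(1)-n\eta^2\Big).\]
\end{Lemma}
\begin{proof}
Regard $\ell^1(G)$ as a subalgebra of the reduced $C^*$-algebra of $G$, and let $\tau$ be the canonical tracial state. Thus $\tau(f)=f(1)$ and $\tau(f^*f)=\|f\|_2^2$ for $f\in\ell^1(G)$. For invertible $x$ put $\Delta(x)=\exp(\frac12\tau(\log x^*x))$. Jensen's inequality gives $\Delta(x)\leq\tau(x^*x)^{1/2}$. We claim that
\begin{equation}\label{eq:det}
\Delta(e^yx)=e^{\Re\tau(y)}\Delta(x)
\end{equation}
for every $y$. Put $x_t=e^{ty}x$ and $h_t=x_t^*x_t$ for real $t$. Differentiating the identity $\log h_t=\int_0^\infty\big((1+v)\inv-(h_t+v)\inv\big)\,dv$ and using the trace property, we find
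\[\frac{d}{dt}\tau(\log h_t)=\tau(h_t\inv h_t')=\tau\big(x_t\inv(y+y^*)x_t\big)=2\Re\tau(y).\]
Integration over $[0,1]$ gives \eqref{eq:det}.

Now let $y_j=\sum_{m\geq 1}(-1)^{m-1}k_j^m/m\in\ell^1(G)$. Then $e^{y_j}=1+k_j$ and $\|y_j-k_j\|_1\leq\sum_{m\geq 2}\eta^m/m\leq\eta^2$. Hence $\Re\tau(y_j)\geq\Re k_j(1)-\eta^2$. Repeated use of \eqref{eq:det} yields
\[\|e^{y_1}\cdots e^{y_n}\|_2\geq\Delta(e^{y_1}\cdots e^{y_n})=\exp\Big(\sum_{j=1}^n\Re\tau(y_j)\Big),\]
and the lemma follows.
\end{proof}

\subsection{Passage to an isotropy group}
We now transport Lemma~\ref{l:determinant} from $G_\xi$ to $S$. It is important that the element $t$ below is independent of $z$ and $n$.

\begin{Prop}\label{p:growth}
Let $S$ be a cancellative monoid, let $f\in\C S$ and let $s\in S$. Then there is $t\in S$ such that
\[\big\|\big((s+zf)t\big)^n\big\|_2\geq\exp\Big(n\big(\Re(zf(s))-|z|^2\|f\|_1^2\big)\Big)\]
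for all $n\geq 1$ and all $z\in\C$ with $|z|\,\|f\|_1\leq 1/2$.
\end{Prop}
\begin{proof}
Let $F$ consist of $s$ and the support of $f$, and choose $t$ as in Lemma~\ref{l:cutdown}. Put $q=st$ and $F_0=\{a\in F\mid at\sim q\}$. Then $s\in F_0$, and $atS\cap qS=\emptyset$ for $a\in F\setminus F_0$. Write $s+zf=\sum_{a\in F}c_aa$ and $y=(s+zf)t$, so that
\begin{equation}\label{eq:expand}
y^n=\sum_{a_1,\ldots,a_n\in F}c_{a_1}\cdots c_{a_n}\,(a_1t)\cdots(a_nt).
\end{equation}

We claim that $w=(a_1t)\cdots(a_nt)$ satisfies $w\sim q^n$ if and only if all the $a_i$ lie in $F_0$. Sufficiency holds because $\sim$ is a congruence. For necessity, suppose that $j$ is the least index with $a_j\notin F_0$. Then $w\sim w'$, where $w'=q^{j-1}(a_jt)\cdots(a_nt)$. We have
\[w'S\subseteq q^{j-1}(a_jtS)\qquad\text{and}\qquad q^nS\subseteq q^{j-1}(qS).\]
The two larger sets are disjoint by left cancellation. Hence $w'\not\sim q^n$, and so $w\not\sim q^n$. This proves the claim.

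Let $C$ be the $\sim$-class of $q^n$ and let $y_n$ be the restriction of the function $y^n$ to $C$. By the claim, $y_n$ is the part of the sum \eqref{eq:expand} in which all the $a_i$ lie in $F_0$. Define $\theta\colon C\to G_\xi$ by $\theta(w)=g(q^n,w)$ and extend $\theta$ linearly. Since $\theta$ is injective by Lemma~\ref{l:germs}(4),
\begin{equation}\label{eq:restrict}
\|y^n\|_2\geq\|y_n\|_2=\|\theta(y_n)\|_2.
\end{equation}

Next we factor $\theta(y_n)$ in $\C G_\xi$. Let $a_1,\ldots,a_n\in F_0$ and put
\[w_j=(a_1t)\cdots(a_jt)\,q^{n-j}\in C\qquad(0\leq j\leq n).\]
Then $w_0=q^n$. The elements $w_{j-1}$ and $w_j$ have the common left factor $(a_1t)\cdots(a_{j-1}t)$, and so parts (1) and (2) of Lemma~\ref{l:germs} give
\[\theta(w_n)=\prod_{j=1}^ng(w_{j-1},w_j)=\prod_{j=1}^ng(stq^{n-j},\,a_jtq^{n-j}),\]
where $j$ increases from left to right. The $j$th factor does not involve $a_i$ for $i\neq j$. Multiplying by $c_{a_1}\cdots c_{a_n}$ and summing over $F_0^n$, we obtain
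\[\theta(y_n)=\prod_{j=1}^n\Big(\sum_{a\in F_0}c_a\,g(stq^{n-j},\,atq^{n-j})\Big)=(1+k_1)\cdots(1+k_n),\]
where
\[k_j=z\sum_{a\in F_0}f(a)\,g(stq^{n-j},\,atq^{n-j}).\]
Clearly $\|k_j\|_1\leq|z|\,\|f\|_1$. By Lemma~\ref{l:germs}(3) and right cancellation, the germ $g(stq^{n-j},atq^{n-j})$ is trivial exactly when $a=s$. Therefore $k_j(1)=zf(s)$ for every $j$. The proposition now follows from \eqref{eq:restrict} and Lemma~\ref{l:determinant} with $\eta=|z|\,\|f\|_1$.
\end{proof}

\section{Semisimplicity}\label{s:main}
We can now prove the main theorem. No continuity is assumed of $\pi$.

\begin{Thm}\label{t:main}
Let $S$ be a cancellative monoid and $1\leq p\leq 2$. Let $A$ be a Banach algebra and let $\pi\colon A\to\mathscr A_p(S)$ be a homomorphism whose image contains $\lambda(S)$. Then $\rad A\subseteq\ker\pi$. In particular, if $\pi$ is injective, then $A$ is semisimple.
\end{Thm}
\begin{proof}
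Let $b\in\rad A$ and put $T=\pi(b)$. Fix $s\in S$ and $\varepsilon>0$. Choose $f\in\C S$ with $\|T-\lambda(f)\|\leq\varepsilon$, and let $t$ be given by Proposition~\ref{p:growth} for $f$ and $s$. For $z\in\C$ put
\[Y_z=\lambda\big((s+zf)t\big)\in\pi(A).\]
Because $\lambda(t)\in\pi(A)$ and $\rad A$ is an ideal, $-zT\lambda(t)$ belongs to $\pi(\rad A)$. Since $\lambda(s)$ and $\lambda(t)$ have norm one, Lemma~\ref{l:liouville} gives
\[r(Y_z)=r\big(Y_z-zT\lambda(t)\big)\leq\big\|\lambda(s)+z(\lambda(f)-T)\big\|\leq 1+|z|\varepsilon.\]
On the other hand, if $|z|\,\|f\|_1\leq 1/2$, then Proposition~\ref{p:growth} and \eqref{eq:norms} give
\[r(Y_z)\geq\exp\big(\Re(zf(s))-|z|^2\|f\|_1^2\big).\]

Let $v>0$ be small and take $z$ with $|z|=v$ and $zf(s)=v|f(s)|$. The two estimates together show that
\[v|f(s)|-v^2\|f\|_1^2\leq\log(1+v\varepsilon)\leq v\varepsilon.\]
Dividing by $v$ and letting $v\to 0$, we get $|f(s)|\leq\varepsilon$. Also $\|T\delta_1-f\|_p\leq\varepsilon$, and hence $|(T\delta_1)(s)|\leq 2\varepsilon$. As $s$ and $\varepsilon$ were arbitrary, $T\delta_1=0$. Thus $T=0$ by \eqref{eq:separating}.
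\end{proof}

The case $\omega=1$ of the first corollary answers the question from the introduction.

\begin{Cor}\label{c:cancellative}
Let $S$ be a cancellative semigroup and let $\omega\geq 1$ be a weight on $S$. Then $\ell^1(S,\omega)$ is semisimple. In particular, $\ell^1(S)$ is semisimple.
\end{Cor}
\begin{proof}
If $S$ is a monoid, apply Theorem~\ref{t:main} to the inclusion of $\ell^1(S,\omega)$ in $\ell^1(S)\cong\mathscr A_1(S)$. Otherwise, extend $\omega$ to the cancellative monoid $S^1$ by $\omega(1)=1$. Then $\ell^1(S,\omega)$ is an ideal in the semisimple algebra $\ell^1(S^1,\omega)$, and so is semisimple.
\end{proof}

Taking $\pi$ to be the identity map gives a second corollary.

\begin{Cor}\label{c:operator}
Let $S$ be a cancellative monoid and $1\leq p\leq 2$. Then the norm closed algebra $\mathscr A_p(S)$ generated by the left regular representation of $S$ on $\ell^p(S)$ is semisimple.
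\end{Cor}

Two familiar examples show that neither hypothesis of Corollary~\ref{c:cancellative} can simply be dropped.

\begin{Example}
Let $S=\{a,b\}$ with the product $xy=y$. Then $S$ is left cancellative. We have $(a-b)x=0$ and $x(a-b)=a-b$ for $x\in S$, so $a-b$ spans a non-zero ideal of $\ell^1(S)$ with square zero. Thus cancellation on one side is not enough.
\end{Example}

\begin{Example}
Let $S=\{x,x^2,\ldots\}$ be the free semigroup of rank one, with the weight $\omega(x^n)=e^{-n^2}$. Then $r(x)=0$. The commutative Banach algebra $\ell^1(S,\omega)$ is generated by $x$, and so it equals its radical.
\end{Example}

Completeness of $A$ is essential in Lemma~\ref{l:liouville}, and a semisimple Banach algebra can have a dense nil subalgebra~\cite{Dixon}. So our argument does not decide whether the uncompleted algebra $\C S$ is semiprimitive for every cancellative $S$.

\section{Applications to separative semigroups and Beurling algebras}\label{s:apps}

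\subsection{Separative semigroups}
A semigroup $S$ is \emph{separative} if there is a homomorphism $d$ from $S$ onto a semilattice $E$ such that each fibre $S_e=d\inv(e)$ is cancellative; see~\cite{Petrich} for an equivalent condition on elements. We order $E$ by putting $e\leq e'$ if $ee'=e$.

We shall use the density of the principal characters of a semilattice, as is done for inverse semigroups in~\cite[Section~5]{Steinberg}.

\begin{Lemma}\label{l:semilattice}
Let $E$ be a semilattice and $\nu\in\ell^1(E)$. If $\sum_{e'\geq e}\nu(e')=0$ for all $e\in E$, then $\nu=0$.
\end{Lemma}
\begin{proof}
The characters of $\ell^1(E)$ correspond to the non-zero homomorphisms $\chi\colon E\to\{0,1\}$. Given such a $\chi$, let $K\subseteq E$ be a finite set meeting $\chi\inv(1)$, and let $e$ be the product of the elements of $K\cap\chi\inv(1)$. For $e'\in K$ we have $\chi(e')=1$ if and only if $e'\geq e$. The hypothesis therefore gives
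\[\Big|\sum_{e'\in E}\nu(e')\chi(e')\Big|\leq\sum_{e'\notin K}|\nu(e')|.\]
Letting $K$ grow, we see that every character vanishes on $\nu$. The commutative Banach algebra $\ell^1(E)$ is semisimple by~\cite{HZ}, and so $\nu=0$.
\end{proof}

\begin{Thm}\label{t:separative}
Let $S$ be a separative semigroup and let $\omega\geq 1$ be a weight on $S$. Then $\ell^1(S,\omega)$ is semisimple.
\end{Thm}
\begin{proof}
Let $d\colon S\to E$ be as above and let $f\in\rad\ell^1(S,\omega)$. For $e\in E$, put $U_e=\{y\in S\mid d(y)\geq e\}$. A product lies in $U_e$ if and only if both factors do. Hence restriction is a surjective homomorphism $\ell^1(S,\omega)\to\ell^1(U_e,\omega)$, and $f|_{U_e}\in\rad\ell^1(U_e,\omega)$. Now $\ell^1(S_e,\omega)$ is an ideal of $\ell^1(U_e,\omega)$, and it is semisimple by Corollary~\ref{c:cancellative}. So $(f|_{U_e})t=0$ for every $t\in S_e$. That is,
\begin{equation}\label{eq:fibres}
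\sum_{y\in U_e,\ yt=u}f(y)=0\qquad(t,u\in S_e).
\end{equation}

Fix $x\in S$. Put $e_0=d(x)$ and $X=\{y\in U_{e_0}\mid yx=x^2\}$. Let $e\geq e_0$ and choose $t\in S_e$. Suppose that $y,y'\in U_e$ and $yt=y't$. Then $(xy)(tx)=(xy')(tx)$, and cancellation in $S_{e_0}$ gives $xy=xy'$. Hence $x(yx)=x(y'x)$, and a second cancellation in $S_{e_0}$ gives $yx=y'x$. This shows that $X\cap U_e$ is a union of fibres of the map $y\mapsto yt$ on $U_e$. Since $f\in\ell^1(S)$, it follows from \eqref{eq:fibres} that $f$ sums to zero over $X\cap U_e$.

On the semilattice $E_0=\{e\in E\mid e\geq e_0\}$, define $\nu(e)=\sum_{y\in X\cap S_e}f(y)$. Then $\nu\in\ell^1(E_0)$, and we have just verified the hypothesis of Lemma~\ref{l:semilattice}. Thus $\nu=0$. But $X\cap S_{e_0}=\{x\}$ by cancellation, and so $f(x)=\nu(e_0)=0$. As $x$ was arbitrary, $f=0$.
\end{proof}

\subsection{Beurling algebras}
Let $G$ be a locally compact group and $\omega$ a continuous weight on $G$. The \emph{Beurling algebra} $L^1(G,\omega)$ is the convolution algebra of those $f$ with $f\omega\in L^1(G)$. It is a closed ideal of the weighted measure algebra $M(G,\omega)$, and it contains the space $C_c(G)$ of continuous functions of compact support~\cite[Chapter~7]{DL}. When $\omega$ is not symmetric, the usual involution need not preserve $L^1(G,\omega)$. It does preserve $C_c(G)$, and by Lemma~\ref{l:liouville} this is enough. Here positivity takes the place of Proposition~\ref{p:growth}.

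\begin{Prop}\label{p:star}
Let $\pi$ be a homomorphism from a Banach algebra $A$ to a $C^*$-algebra. Suppose that $\pi(A)\cap\pi(A)^*$ is dense in $\pi(A)$. Then $\rad A\subseteq\ker\pi$.
\end{Prop}
\begin{proof}
Let $T\in\pi(\rad A)$ and $\varepsilon>0$. Choose $u\in\pi(A)\cap\pi(A)^*$ with $\|u-T\|\leq\varepsilon$. Then $u^*u\in\pi(A)$ and $u^*T\in\pi(\rad A)$. By Lemma~\ref{l:liouville},
\[\|u\|^2=r(u^*u)=r(u^*u-u^*T)\leq\varepsilon\|u\|.\]
Thus $\|u\|\leq\varepsilon$ and $\|T\|\leq 2\varepsilon$. We conclude that $T=0$.
\end{proof}

\begin{Thm}\label{t:beurling}
Let $G$ be a locally compact group and $\omega$ a continuous weight on $G$. Suppose that $\omega\geq 1$ or that $G$ is amenable. Then $L^1(G,\omega)$ and $M(G,\omega)$ are semisimple.
\end{Thm}
\begin{proof}
If $G$ is amenable, then by a theorem of White~\cite{White} there is a continuous homomorphism $\chi\colon G\to(0,\infty)$ with $\chi\leq\omega$. Multiplication by $\chi$ gives isomorphisms $L^1(G,\omega)\cong L^1(G,\omega/\chi)$ and $M(G,\omega)\cong M(G,\omega/\chi)$. So in both cases we may assume that $\omega\geq 1$.

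Then $C_c(G)\subseteq L^1(G,\omega)\subseteq L^1(G)$. The left regular representation of $L^1(G)$ on $L^2(G)$ is a faithful contractive $*$-representation, and $C_c(G)$ is a dense $*$-subalgebra of $L^1(G)$. Hence the restriction of this representation to $L^1(G,\omega)$ is injective and satisfies the hypothesis of Proposition~\ref{p:star}. Therefore $L^1(G,\omega)$ is semisimple.

Finally, let $\mu\in\rad M(G,\omega)$. For each $u\in C_c(G)$, the convolution $\mu\ast u$ lies in $L^1(G,\omega)\cap\rad M(G,\omega)=\rad L^1(G,\omega)=0$. It follows that $\mu=0$.
\end{proof}

The proof applies to every weight that dominates a continuous homomorphism $G\to(0,\infty)$. We leave open whether $L^1(G,\omega)$ is semisimple for the remaining weights, which occur only on non-amenable groups.

\end{document}
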